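\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\x}{\times}
\newcommand{\ox}{\otimes}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cal}{\operatorname{Cal}}
\newcommand{\wri}{\operatorname{wr}}

\begin{document}

\title{Realization of real homology by embedded ergodic solenoids}
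\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which real homology classes of a closed oriented manifold, in codimension at least two, are Ruelle-Sullivan classes of embedded, minimal, uniquely ergodic solenoids with smooth leaves and Cantor transversals. In codimension at least three, all of them are. In codimension two, exactly those with zero self-intersection are. In particular the self-intersection of a diffuse foliation cycle, which vanishes for transversally differentiable laminations, can be non-zero for transversally continuous ones.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, $M$ is a closed, connected, oriented smooth manifold of dimension $n$. For $a\in H_k(M,\RR)$ we call $q=n-k$ the codimension, and we write $a^*\in H^q(M,\RR)$ for the Poincar\'e dual. Thom \cite{Th} proved that a non-zero multiple of any integer class is carried by an embedded submanifold. To reach all real classes one turns to non-compact leaves. Schwartzman \cite{Sc} did this for curves. Ruelle and Sullivan \cite{RS} attached a closed current, and so a class $[S_\mu]\in H_k(M,\RR)$, to any oriented lamination $S\subset M$ with a transversal measure $\mu$.

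\medskip

Mu\~noz and P\'erez Marco \cite{MP1} studied which classes arise in this way. Their Realization Theorem states that every real class is represented by a minimal, uniquely ergodic solenoid \emph{immersed} in $M$. In its final form \cite{MP2} the immersion is transversal, and it is an embedding when $n\geq 2k+1$, the range where general position separates the leaves. As far as we know, this is the best result to date.

They allow immersions because of an obstruction: an embedded, transversally $C^1$ solenoid whose measure has no atoms satisfies $a^*\cup a^*=0$ \cite[section 7]{MP1}. This goes back to Hurder and Mitsumatsu \cite{HM} for foliations. It also holds for transversally Lipschitz holomorphic laminations, by Forn\ae ss and Sibony \cite{FS} and Kaufmann \cite{Ka}.

\medskip

We consider solenoids that are smooth along the leaves and only continuous across them (definition \ref{def:solenoid}). For these the embedded realization problem has a complete answer in codimension at least two.

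\begin{theorem}\textbf{\em (Embedded Realization Theorem)}\label{thm:main}
Let $a\in H_k(M,\RR)$ be non-zero, with $k\geq 1$ and $q=n-k\geq 2$.
\begin{enumerate}
\item If $q\geq 3$, then $a=[S_\mu]$ for an oriented, minimal, uniquely ergodic Cantor solenoid $S$ embedded in $M$.
\item If $q=2$, such a solenoid exists if and only if $a^*\cup a^*=0$.
\end{enumerate}
\end{theorem}

Applying (1) to the class of $\CC P^{q/2}$ in $\CC P^{q}$ gives:

\begin{corollary}
In every even codimension $q\geq 4$ there is an embedded measured solenoid without compact leaves whose self-intersection is not zero.
\end{corollary}

The necessity in (2) is a vanishing theorem that requires no transversal regularity.

\begin{theorem}\textbf{\em (Self-intersection in codimension two)}\label{thm:two}
Let $S\subset M$ be an oriented embedded Cantor solenoid of codimension $2$, with a transversal measure $\mu$ without atoms. Then $[S_\mu]^*\cup[S_\mu]^*=0$.
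\end{theorem}

The word ``embedded'' in \cite{MP1} includes transversal $C^1$ regularity. By the obstruction above, theorem \ref{thm:main}(1) is false with that requirement. We do not decide whether $a^*\cup a^*=0$ suffices for a transversally $C^1$ embedding, and we do not treat codimension one. The case $k=1$ of theorem \ref{thm:main} is in \cite{MP1,MP2}, so we assume $k\geq 2$.

\medskip

Section \ref{sec:solenoids} shows that unique ergodicity can be obtained at the end, by adding handles. Section \ref{sec:classifying} reduces existence to the construction of a map from $M$ to a classifying space, in the manner of Thom and Segal \cite{Se}. The obstructions to this map are killed in sections \ref{sec:sums} and \ref{sec:three} by a measured form of Mather's infinite repetition trick \cite{Mat}. Halving the measure divides an obstruction by a power of $2$. One can compensate by making the leaves link each other more often, which costs no measure, and so infinitely many copies fit in a finite mass.

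In codimension two the linking is governed by braid groups and this fails. Existence then comes from a variant (section \ref{sec:two}) that borrows an argument of Clausen and Scholze \cite[Lecture IV]{CS}. Theorem \ref{thm:two} is proved in section \ref{sec:self} by averaging a quasimorphism over random braids, as Gambaudo and Ghys do \cite{GG}. The idea of recovering a Calabi invariant from quasimorphisms of small defect comes from \cite{CHMSS}. The homotopy theory that we quote is stated in the appendix.

\section{Embedded solenoids}\label{sec:solenoids}

\begin{definition}\textbf{\em (Embedded Cantor solenoid)}\label{def:solenoid}
A compact set $S\subset M$ is an embedded Cantor $k$-solenoid if each of its points has a neighborhood in $S$ that, in some chart of $M$, is a union of pairwise disjoint graphs of maps $\phi_x:D^k\to\RR^q$. Here $x$ runs over a Cantor set, and $x\mapsto\phi_x$ is continuous for the $C^\infty$ topology. The graphs are called plaques.
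\end{definition}

These are solenoids of class $C^{\infty,0}$ in the sense of \cite[definition 2.1]{MP2}. Orientations, transversal measures and the class $[S_\mu]$ are defined as there. The solenoid is minimal if all leaves are dense. It is uniquely ergodic if it has a single transversal measure up to scalars, and this measure has full support.

Given $a$, we fix a countable field $\QQ\subsetneq\FF\subset\RR$ with $a\in H_k(M,\FF)$.

\begin{definition}\textbf{\em ($\FF$-set)}
An $\FF$-set is a compact, metrizable, totally disconnected space with a finite measure $\mu$ such that every non-empty clopen set $V$ has $\mu(V)\in\FF_{>0}$ and contains clopen sets of every measure in $\FF\cap(0,\mu(V))$.
\end{definition}

These are good measures in the sense of Akin \cite{Ak}.

\begin{lemma}\label{lem:Fset}
For each $m\in\FF_{>0}$ there is, up to isomorphism, exactly one $\FF$-set of mass $m$. It has a minimal, uniquely ergodic homeomorphism preserving its measure. The one-point compactification of a disjoint union of infinitely many non-empty $\FF$-sets, with total mass in $\FF$, is an $\FF$-set.
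\end{lemma}

\begin{proof}
For uniqueness, refine clopen partitions alternately on the two sides, matching the measures of the pieces. A model is the circle $\RR/m\ZZ$ with Lebesgue measure and with every point of $\FF/m\ZZ$ doubled. The rotation by $m\theta$, with $\theta\in\FF-\QQ$, lifts to it and remains minimal and uniquely ergodic. For the last statement, a clopen neighborhood of the added point contains all but finitely many pieces, so its measure is in $\FF$. Any smaller value in $\FF$ is attained inside finitely many pieces.
\end{proof}

\begin{definition}\textbf{\em (Thin set)}
A subset of a metric space is thin if it is a countable union of sets of upper box dimension zero. An embedding is thin if its image is.
\end{definition}

Thinness passes to subsets, countable unions, finite products and Lipschitz images. A locally Lipschitz image of the product of a thin set and an $m$-manifold has Hausdorff dimension at most $m$.

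\begin{lemma}\label{lem:isotopy}
A Cantor set $K$ has thin embeddings in $\RR$. If $q\geq 2$ and $\phi_0,\phi_1$ are thin embeddings of $K$ in a convex open set $B\subset\RR^q$, there is a thin embedding $\chi:K\to B$ such that $(1-t)\phi_i+t\chi$ is an embedding for $i=0,1$ and all $t\in[0,1]$.
\end{lemma}

\begin{proof}
The set $Z=\bigcup_i\RR\cdot(\phi_i(K)-\phi_i(K))$ has dimension at most $1$, so it is Lebesgue null. Fix successively finer clopen partitions $P_l$ with mesh tending to $0$. Choose $\chi_l$ constant on the pieces of $P_l$, with $\chi_l(x)-\chi_l(y)\notin Z$ for $x,y$ in different pieces. Then all the maps $(1-t)\phi_i+t\chi_l$ separate such pairs. By compactness this persists under perturbations of $\chi_l$ of some size $\epsilon_l$, which we decrease so that $\log|P_{l+1}|/\log\epsilon_l\to 0$. Choose all later terms within $\epsilon_l$ of $\chi_l$. The limit $\chi$ has the required property, and its image has box dimension zero. The same construction with $Z=\{0\}$ gives the first statement.
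\end{proof}

An oriented measured solenoid as in definition \ref{def:solenoid} is called \emph{admissible} if its local families $(\phi_x)$ are indexed by $\FF$-sets and are thin for the uniform distance.

\begin{proposition}\label{prop:handles}
Let $k,q\geq 2$. The class of a non-empty admissible solenoid $S_\mu$ is also the class of an oriented, minimal, uniquely ergodic embedded Cantor solenoid.
\end{proposition}

\begin{proof}
Call box a product chart of $M$ in which $S$ consists exactly of the graphs of one family $(\phi_x)$. Cover $S$ by finitely many local families and pick a transversal in each. For generic choices these thin sets are disjoint, and each of them misses a generic cubical grid. So there are finitely many disjoint boxes, with transversals $T_i$, such that every leaf meets the $\FF$-set $T=\bigsqcup T_i$. Let $h$ be the homeomorphism of $T$ given by lemma \ref{lem:Fset}.

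Inside a box we can deform $S$ so that, over a smaller disc, the plaques are horizontal and the transversal is any prescribed thin embedding. Indeed, precompose all $\phi_x$ with a map of $D^k$ that is the identity near the boundary and constant near the center. Then insert the path of lemma \ref{lem:isotopy} as a function of the radius. This changes neither the class nor admissibility.

In this way we first separate the clopen pieces, and then obtain two new boxes for each non-empty $V=T_i\cap h^{-1}(T_j)$, all disjoint from each other and from $T$. The first contains exactly the plaques indexed by $V$, and the second those indexed by $h(V)$. In coordinates $(u,y,z)\in\RR^k\x\RR^{q-1}\x\RR$, the plaque of $x$ in the first and the plaque of $h(x)$ in the second are both $\{y=\iota(x),\,z=0\}$, for a thin embedding $\iota:V\to\RR^{q-1}$.

Since $S$ has dimension $k\leq n-2$, its complement is connected. Join the centers of each pair of boxes by an arc that leaves them along the $z$-axes and otherwise avoids $S$. Take these arcs disjoint. Form the oriented connected sum of the two discs $\{y=0,z=0\}$ along the arc. The $y$-coordinates extend to a neighborhood of the arc, possibly after a reflection in the second box, which we absorb in the choice of the embedding there. After shrinking $\iota$, replace the plaques by the product of this connected sum with $\iota(V)$.

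The result is an oriented measured embedded solenoid. Its class is unchanged, since each tube bounds a solid tube. Removing discs does not disconnect a leaf when $k\geq 2$, so every leaf still meets $T$. The holonomy now contains $h$. Hence the solenoid is minimal and uniquely ergodic.
\end{proof}

\section{A classifying space}\label{sec:classifying}

We use sheaves $\cF$ on the category of smooth manifolds and their realizations $|\cF|$; see (A1). From now on $q\geq2$.

\begin{definition}\textbf{\em (Graph lamination)}
Let $U$ be a manifold and $O\subset U\x\RR^q$ an open set. A graph lamination in $O$ is a closed set $L\subset O$, with a measure on each slice over a point of $U$, of the following local form. It is the union of pairwise disjoint graphs $\phi_x:U'\to\RR^q$ indexed by an $\FF$-set, whose measure gives that of the slices. The map $x\mapsto\phi_x$ is continuous for the $C^\infty$ topology, and $\{\phi_x\}$ is thin for the $C^1$ distance on every compact subset of $U'$.
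\end{definition}

Let $B$ be the open unit ball of $\RR^q$. Let $\cC(U)$ be the set of graph laminations in $U\x B$ that are proper over $U$. Such a lamination is a flat bundle over $U$ with compact fiber, so over a ball it is given by a single family $(\phi_x)$. With the obvious pull-backs, $\cC$ is a sheaf. We put $C=|\cC|$.

Placing laminations in little balls makes $C$ an $E_q$-algebra. We write $x+y$ for the operation given by two balls centered on the first axis. Dividing the measure by $2$ defines an automorphism $\sigma$ of this algebra. By lemmas \ref{lem:Fset} and \ref{lem:isotopy}, the components $C_m$ of $C$ are indexed by the mass $m\in\FF_{\geq0}$. Our classifying space is
$$X=B^qC\,.$$
By (A2) it is $(q-1)$-connected and $\pi_q(X)=\FF$, where $\sigma$ acts by $1/2$. The inclusion $\FF\subset\RR$ defines a class $\mathbf m\in H^q(X,\RR)$.

\begin{proposition}\label{prop:PT}
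For every map $g:M\to X$ with $g^*\mathbf m\neq0$ there is an admissible solenoid with $[S_\mu]^*=g^*\mathbf m$.
\end{proposition}

\begin{proof}
Let $\cX(U)$ be the set of germs of graph laminations along $U\x\{0\}$. This is a sheaf, pointed by the empty germ. The current of a representative, restricted in cohomology to the zero section, gives a class in $H^q(U,\RR)$. It is natural in $U$: near a given compact set it is represented by the closed form
\begin{equation}\label{eq:form}
\int \phi_x^*\Phi\ d\mu(x)\,,
\end{equation}
where $\Phi$ is a bump $q$-form of integral one and small support at the origin of $\RR^q$.

Let $\cC'(U)$ consist of pairs $(L,\rho)$, where $L\in\cC(U)$ and $\rho$ is a germ along $L$ of a positive smooth function on $U\x B$. A little ball of radius $r$ multiplies $\rho$ by $r$. By convexity and (A1), forgetting $\rho$ is an equivalence of $E_q$-algebras. The formula
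$$\hat L=\{((u,v),w)\ ;\ (u,v+\rho(u,v)w)\in L\}$$
defines an element of $\cX(U\x B)$ whose support is proper over $U$. This assignment commutes with embeddings of little balls. It therefore gives a map of $E_q$-algebras $|\cC'|\to\Omega^q|\cX|$, and by adjunction a map $X\to|\cX|$. An $\FF$-set of mass $m$ gives an element of $\cX(S^q)$ whose class has integral $m$, with the appropriate sign convention. Since $X$ is $(q-1)$-connected, the natural class on $\cX$ pulls back to $\mathbf m$.

Thus $g$ yields a graph lamination $L$ near $M\x\{0\}$ with class $g^*\mathbf m$. Choose maps $s_1,\dots,s_N:M\to\RR^q$ whose $1$-jets span the jet space at every point, and put $s_c=\sum c_is_i$. The graph of $s_c$ fails to be transverse to that of $\phi_x$ at $u$ exactly when
$$s_c(u)=\phi_x(u),\qquad ds_c(u)=d\phi_x(u)+R\,,\qquad \operatorname{rank}R<q\,.$$
Such matrices $R$ form a set of dimension $nq-(n-q+1)$. Given $(x,u,R)$, the solutions $c$ form an affine space of dimension $N-nq-q$. So the bad values of $c$ are covered by countably many locally Lipschitz images of products of a thin set with manifolds of dimension at most $N-1$. They form a null set.

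Take a small good $c$, and let $S=\{u\ ;\ (u,s_c(u))\in L\}$. By the implicit function theorem, $S$ is locally a disjoint union of smooth graphs, the zero sets of $\phi_x-s_c$, for $x$ in a clopen set. They depend continuously on $x$ in the $C^\infty$ topology, and in a Lipschitz way for the uniform distance. They are co-oriented by $\RR^q$. So $S$ is admissible. The forms \eqref{eq:form} for $\phi_x-s_c$ represent $g^*\mathbf m$, and they converge to the current of $S_\mu$ as the support of $\Phi$ shrinks.
\end{proof}

Rescaling the measure is harmless. So by propositions \ref{prop:handles} and \ref{prop:PT}, to realize $a$ it suffices to find a map $g:M\to X$ such that $g^*\mathbf m$ is a positive multiple of $a^*$.

\section{Infinite sums}\label{sec:sums}

\begin{lemma}\label{lem:sum}
Let $m_0,m_1,\ldots\in\FF_{\geq0}$ have sum $m\in\FF$, and be either all zero or non-zero infinitely often. There is a homotopy class of maps
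$$\bigoplus:\prod_{i\geq0}C_{m_i}\to C_m\,,$$
commuting with $\sigma$. For two such sequences of masses there is a homotopy
\begin{equation}\label{eq:rebracket}
\bigoplus_{i\geq 0}(x_i+y_i)\simeq x_0+\bigoplus_{i\geq0}(y_i+x_{i+1})\,.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $m>0$. Let $L_i\in\cC(U)$ have mass $m_i$ and local plaques $\phi_{i,x}$, and let $e_1$ be the first basis vector. A \emph{placement} consists of smooth functions $c_i$, $r_i>0$ and $p$ on $U$ such that
$$-1<c_0-r_0,\qquad c_i+r_i<c_{i+1}-r_{i+1}<p<1\,,$$
and such that $c_ie_1+r_i\phi_{i,x}\to pe_1$ in $C^\infty_{\rm loc}$ as $i\to\infty$, uniformly in $x$.

Placements exist: take $p=0$, $c_i=-2^{-i-1}$, and constants $r_i$ chosen small enough by a diagonal argument. They can be combined by partitions of unity. By (A1), the sheaf of sequences with a placement therefore has realization equivalent to $\prod C_{m_i}$.

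The graphs of the maps $c_ie_1+r_i\phi_{i,x}$, together with that of $pe_1$, form an element of $\cC(U)$. Indeed they are disjoint, they form a thin family, and they are indexed continuously by an $\FF$-set by lemma \ref{lem:Fset}. This defines $\bigoplus$. Both sides of \eqref{eq:rebracket} come from placements of the sequence $x_0,y_0,x_1,y_1,\dots$, and any two placements are joined by a segment.
\end{proof}

No bound on the derivatives of the $L_i$ is assumed. This is why the resulting laminations are only continuous transversally.

Now let $\cH=\bigoplus_{m\in\FF_{\geq0}}\cH_m$ be a graded commutative and cocommutative bialgebra over $\QQ$. Assume that each $\cH_m$ is a connected graded coalgebra, with group-like element $g_m$, and that $g_mg_{m'}=g_{m+m'}$. The model case is $H_*(C,\QQ)$. The colimit $\cH_\infty$ of the $\cH_m$, under multiplication by group-like elements, is a connected Hopf algebra. In formulas for coalgebra maps we write $+$ for the product, and a repeated variable stands for the coproduct, as for maps of spaces.

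\begin{lemma}\textbf{\em (Infinite repetition)}\label{lem:swindle}
Let $T$ be a bialgebra endomorphism of $\cH$, and let $\Theta$ be a coalgebra endomorphism commuting with $T$. Suppose that
\begin{equation}\label{eq:theta}
\Theta(x+Ty)=x+\Theta T(y+x)
\end{equation}
as maps $\cH\ox\cH\to\cH$. Then $1-T$ is bijective on $\Prim\cH_\infty$.
\end{lemma}

\begin{proof}
Every primitive of $\cH_\infty$ is the class $[v]$ of a primitive $v$ of some $\cH_m$, and coalgebra maps preserve primitives. For $g$ group-like, evaluate \eqref{eq:theta} on $v\ox g$ and on $g\ox v$. We get
$$[\Theta(v\cdot Tg)]=[v]+[\Theta T(v\cdot g)],\qquad [\Theta(g\cdot Tv)]=[\Theta T(v\cdot g)]\,.$$
For $g=1$ the first equality reads $(1-T)[\Theta v]=[v]$, which proves surjectivity.

If $T[v]=[v]$, then $v\cdot Tg_m$ and $g_m\cdot Tv$ lie in the same summand and agree in the colimit. After multiplying $v$ by a group-like element, and increasing $m$ accordingly, they are equal. Subtracting the two equalities for $g=g_m$ gives $[v]=0$.
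\end{proof}

In both applications $T$ divides the mass by a power of $2$, and $\Theta(x)=\bigoplus_iT^ix$. The total mass is then in $\FF$, and \eqref{eq:theta} is \eqref{eq:rebracket} for $x_i=T^ix$ and $y_i=T^{i+1}y$.

\section{Realization in codimension at least three}\label{sec:three}

Let $C^{(j)}$ be the $j$-th Postnikov section of $C$, taken componentwise. It is again an $E_q$-algebra with an action of $\sigma$. Put $X_j=B^qC^{(j)}$.

Call a $\QQ[\sigma]$-module \emph{null} if $1-c\sigma$ is bijective on it for every integer $c\geq1$. Extensions of null modules are null, and so are kernels and cokernels of maps between them.

\begin{proposition}\label{prop:null}
The modules $\pi_*(X_1,X)\ox\QQ$ are null.
\end{proposition}

\begin{proof}
By (A2), the connectivity of $X\to X_j$ tends to infinity with $j$. So it is enough to treat $\pi_*(X_{j-1},X_j)\ox\QQ$ for a fixed $j\geq2$. The map $C^{(j)}\to C^{(j-1)}$ has fibers $K(\pi,j)$, where $\pi=\pi_j(C)$ is a local system of abelian groups on the base. Consider
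$$\cH=\bigoplus_{s,t}H_s\big(C^{(j-1)},H_t(K(\pi,j),\QQ)\big)\,.$$
This is the value of a homotopy functor from pairs (space, local system) to bigraded coalgebras, and this functor turns finite products into tensor products. Hence $\cH$ is a bialgebra as in section \ref{sec:sums}. The homology of $K(\pi,j)$ is the free graded commutative algebra on $\pi\ox\QQ$ in degree $j$. So only $t=ij$ occurs, and multiplication by $c$ on $\pi$ acts there by $c^i$.

Fix $i,c\geq1$. Let $T$ be the endomorphism of the pair $(C^{(j-1)},\pi)$ given by $\sigma^i$ followed by multiplication by $c$ on $\pi$. Postnikov sections and homotopy groups commute with infinite products. So the map $\bigoplus$ and the homotopy \eqref{eq:rebracket} pass to pairs, and we may form $\Theta=\bigoplus\circ\,(1,T,T^2,\dots)$. The operations $+$ and $\bigoplus$ induce homomorphisms on $\pi_j$, so they commute with multiplication by $c$, and hence with $T$.

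By lemma \ref{lem:swindle}, $1-T$ is bijective on $\Prim\cH_\infty$. On the part with $t=ij$ this operator is $1-(c\sigma)^i$, which is the product of $1-c\sigma$ and a polynomial in $\sigma$. Therefore the part of $\Prim\cH_\infty$ with $t>0$ is null.

The part of $\cH$ with $t>0$ is the $E^2$-term of the relative Serre spectral sequence. This converges, with a shift of one in the degree, to $H_*(C^{(j-1)},C^{(j)};\QQ)$. Pass to the colimit over components. By (A2) the abutment becomes $H_*(G_{j-1},G_j;\QQ)$, where $G_l$ is the identity component of $\Omega^qX_l$.

The doubling map $\delta(x)=x+x$ is a map of fibrations, compatible up to homotopy with translations. It acts on the colimit spectral sequence and commutes with $\sigma$. Each of $\cH_\infty$ and $H_*(G_l,\QQ)$ is free on its primitives, and $\delta$ acts by $2^r$ on products of $r$ primitives. So $\delta$ is locally finite on all the groups involved, and taking the generalized $2$-eigenspace is exact.

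On the $E^2$-term this eigenspace is null, as we have just shown. Hence it is null on the abutment. On $H_*(G_l,\QQ)$ it is $\pi_*(G_l)\ox\QQ$. By the Hurewicz map and the five lemma, on the abutment it is $\pi_*(G_{j-1},G_j)\ox\QQ$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}(1)]
Let $Y=K(\FF,q)$, with $\sigma$ acting as multiplication by $1/2$. Since $q\geq3$, (A2) shows that $X_1$ is the infinite loop space of a spectrum on which $\sigma$ acts. This is the only place where $q\geq3$ is used. Maps of rational spectra are determined by their effect on homotopy groups. So there is a map $Y\to(X_1)_\QQ$ that is the identity on $\pi_q$ and commutes with $\sigma$ up to homotopy. It induces a map between the mapping tori of $\sigma$.

We lift this map to the mapping torus of $X_\QQ$. The fiber of $X_\QQ\to(X_1)_\QQ$ is simply connected, and its homotopy groups $\pi$ are null by proposition \ref{prop:null}. The obstructions lie in the cohomology of the mapping torus of $Y$ with twisted coefficients $\pi$. The rational homology of $Y$ is concentrated in the degrees $dq$, where $\sigma$ acts by $2^{-d}$. So the Wang sequence builds this cohomology from kernels and cokernels of $1-2^d\sigma$ on products of copies of $\pi$. It vanishes, and the lift exists. Restricting it, we obtain a map $Y\to X_\QQ$ that is the identity on $\pi_q$.

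The class $a^*$ comes from $H^q(M,\Lambda)$ for some finitely generated subgroup $\Lambda\subset\FF$. Apply lemma \ref{lem:derat} to $M\to K(\Lambda,q)\to Y\to X_\QQ$. We get $g:M\to X$ with $g^*\mathbf m$ a positive multiple of $a^*$, as required at the end of section \ref{sec:classifying}.
\end{proof}

\section{Realization in codimension two}\label{sec:two}

Let $q=2$. For a commutative $\QQ$-algebra $R$, let $Y_R$ be the homotopy fiber of the cup square $K(R,2)\to K(R,4)$. A functorial model is the simplicial set of pairs $(\omega,\eta)$ of polynomial forms on simplices, of degrees $2$ and $3$ and with coefficients in $R$, such that $d\omega=0$ and $d\eta=\omega^2$. We set $\sigma(\omega,\eta)=(\omega/2,\eta/4)$. The space $Y_\QQ$ is the rational $2$-sphere \cite{Su}. We shall extend a map $Y_\QQ\to X_\QQ$ to $Y_\FF$, by working with bounded families.

For a countable set $\Omega$, let $A(\Omega)\subset C^\Omega$ be the union of the components on which the mass is a bounded function of $\Omega$. Put $X(\Omega)=(B^2A(\Omega))_\QQ$. This is a contravariant functor of $\Omega$, with an action of $\sigma$. Its $\pi_2$ is the ring $R(\Omega)$ of bounded functions $\Omega\to\FF$. Let $R_0(\Omega)$ be the subring of rational functions taking finitely many values. With $\TT=\FF/\ZZ$ we have
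$$R(\Omega)/R_0(\Omega)=\TT^\Omega\ox\QQ\,.$$
In this section a \emph{diagram} is a contravariant functor on countable sets. We fix $j>2$ and consider the diagram $\pi=\pi_jX(\cdot)$.

\begin{lemma}\label{lem:tau}
For every map $\tau:\Omega\to\Omega$, the operator $1-\sigma\tau^*$ is bijective on $\pi(\Omega)$.
\end{lemma}

\begin{proof}
The components of constant mass are cofinal in $A(\Omega)$. Apply (A2) and lemma \ref{lem:swindle} to their homology, with $T=\sigma\tau^*$ and $\Theta(x)_\omega=\bigoplus_i\sigma^ix_{\tau^i(\omega)}$.
\end{proof}

\begin{lemma}\label{lem:ext}
For every diagram $V$ of $\QQ$-vector spaces and every $d\geq0$, the operator $1-2^d\sigma$ is bijective on $\Ext^*((R/R_0)\ox V,\pi)$. Here $\Ext$ is taken in diagrams of vector spaces, and $\sigma$ acts through $\pi$.
\end{lemma}

\begin{proof}
For a countable set $W$, let $\QQ_W$ be the diagram $\Omega\mapsto\QQ[W^\Omega]$. It is projective, and $\Hom(\QQ_W,\pi)=\pi(W)$. Also $\QQ_W\ox\QQ_{W'}=\QQ_{W\x W'}$. Resolve $V$ by sums of such diagrams $\QQ_{W_\alpha}$.

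Let $K_\bullet$ be the standard simplicial abelian group $K(\TT,l)$, with $l$ large. Each $K_p$ is a finite power of $\TT$, hence countable. The complex $\QQ_{K_\bullet}$ computes the rational homology of $K(\TT^\Omega,l)$. In positive degrees below $2l$, this is $R/R_0$ in degree $l$ and zero otherwise.

Tensor the two complexes and apply $\Hom(\cdot,\pi)$. The terms of the resulting complex are products of groups $\pi(K_p\x W_\alpha)$. For $i<l-1$, its cohomology in degree $l+i$ has $\Ext^i((R/R_0)\ox V,\pi)$ as a direct summand, coming from the reduced chains of $K_\bullet$. Multiplication by $2^d$ on $K_\bullet$ induces an endomorphism $\tau^*$ of the complex, which preserves this splitting and acts by $2^d$ on the summand. By lemma \ref{lem:tau}, $1-\sigma\tau^*$ is bijective on each term, and hence on the cohomology.
\end{proof}

\begin{proposition}\label{prop:real}
There is a map $Y_\FF\to X_\QQ$ that is the identity on $\pi_2=\FF$.
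\end{proposition}

\begin{proof}
The element $1\in\pi_2(X)$ gives a pointed map $Y_\QQ\to X_\QQ$. It commutes with $\sigma$ up to homotopy, because pointed maps from a rational $2$-sphere are classified by $\pi_2$. For finite $P$ we have $X(P)\simeq(X_\QQ)^P$, naturally in $P$. Moreover $Y_{R_0(\Omega)}$ is the filtered colimit of the spaces $(Y_\QQ)^P$ over the finite quotients $P$ of $\Omega$. We thus obtain a $\sigma$-equivariant map of diagrams $Y_{R_0}\to X(\cdot)$.

We extend it to $Y_R$ along the Postnikov tower of $X(\cdot)$. The first stage is $K(R,2)$, where we use the tautological map. By (A3), the further obstructions lie in $\Ext$ groups of the relative chains $C_*(Y_R,Y_{R_0};\QQ)$ with values in $\pi$. These are taken in diagrams of $\QQ[\sigma^{\pm1}]$-modules. We show that they vanish.

Apply the functorial filtration underlying the Serre spectral sequence of $K(R,3)\to Y_R\to K(R,2)$. It builds the relative chains, by finitely many extensions in each degree, from shifts of the quotients
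$$\big(\operatorname{Sym}^iR\ox\Lambda^lR\big)/\big(\operatorname{Sym}^iR_0\ox\Lambda^lR_0\big)\,.$$
On such a quotient $\sigma$ is the scalar $2^{-d}$, with $d=i+2l$. So its equivariant $\Ext$ groups vanish if $1-2^d\sigma$ is bijective on its ordinary ones.

The quotient is a direct summand of $R^{\ox r}/R_0^{\ox r}$, with $r=i+l$. This in turn has a finite filtration with quotients $R_0^{\ox e}\ox(R/R_0)\ox R^{\ox(r-e-1)}$. Lemma \ref{lem:ext} now gives the vanishing. Finally evaluate the extension on a one-point set $\Omega$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}(2)]
Suppose that $a^*\cup a^*=0$. Choose finitely generated subgroups $\Lambda,\Lambda'\subset\FF$, with $\Lambda\cdot\Lambda\subset\Lambda'$, such that $a^*$ comes from a class in $H^2(M,\Lambda)$ whose square vanishes in $H^4(M,\Lambda')$. Then this class lifts to the homotopy fiber $Z$ of the square $K(\Lambda,2)\to K(\Lambda',4)$. The space $Z$ maps to $Y_\FF$, and it has self-maps acting by $N$ on $\pi_2$ and by $N^2$ on $\pi_3$. Apply lemma \ref{lem:derat} to $M\to Z\to Y_\FF\to X_\QQ$, and conclude as in section \ref{sec:three}.

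Conversely, a minimal Cantor solenoid has no compact leaf, so its transversal measures have no atoms. Theorem \ref{thm:two}, proved below, then gives $a^*\cup a^*=0$.
\end{proof}

\section{Self-intersection in codimension two}\label{sec:self}

This section is independent of the previous constructions, and no thinness is assumed.

Let $\widetilde\Upsilon(s)$, for $0\leq s\leq1$, be the homogenization of the Upsilon invariant of closed braids, and let $\wri$ be the writhe. We quote the following from \cite[sections 3 and 4]{FH}. On the braid group $B_N$, the function $\widetilde\Upsilon(s)$ is a homogeneous quasimorphism of defect at most $s(N-1)$. It is additive under disjoint unions. On $B_m$ it equals $-s\wri/2$ when $s\leq2/m$. On the full twist of $m$ strands it equals $\Upsilon(s)$ of the torus knot $T_{m,m+1}$. By \cite[proposition 6.3]{OSS} this value is
$$-i(i+1)-\tfrac12m(m-1-2i)s,\qquad i=\lfloor ms/2\rfloor\,.$$

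For $t\geq1$ and $N\geq2t$, put $s=2t/N$ and $\psi=\widetilde\Upsilon(s)+s\wri/2$ on $B_N$. Then:
\begin{enumerate}
\item[(a)] $\psi$ is a homogeneous quasimorphism of defect at most $2t$.
\item[(b)] $\psi$ vanishes on \emph{small} braids, meaning those supported in disjoint discs that contain at most $N/t$ strands each.
\item[(c)] On a full twist of $m$ of the strands, $\psi$ is within $t$ of $(tm/N)^2$.
\end{enumerate}
For (c), put $y=tm/N\leq t$. The value is $y^2-(y-i)^2-i$, with $i=\lfloor y\rfloor$.

A \emph{disc system} is a finite union of disjoint closed discs in $\CC$. Every compact totally disconnected subset of $\CC$ lies in the interior of a disc system with arbitrarily small discs. Let $K$ be compact, metrizable and totally disconnected, with a finite measure $\mu$ without atoms.

\begin{definition}\textbf{\em (Elementary loop)}
A loop of embeddings $F_u:K\to\CC$ is elementary if $F_u=g_u\circ F_0$, where $g_u$ is a smooth loop of embeddings of a disc system containing $F_0(K)$ in its interior. Its Calabi number is
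$$\Cal=\iint\ell(x,y)\,d\mu(x)\,d\mu(y)\,,$$
where $\ell(x,y)$ is the winding number of $F_u(x)-F_u(y)$.
\end{definition}

\begin{proposition}\label{prop:calabi}
Let $\Sigma^\circ$ be a compact connected oriented surface, and let $E\to\Sigma^\circ$ be a flat $K$-bundle preserving $\mu$. Let $F:E\to\CC$ be continuous and injective on the fibers. Suppose that over each boundary circle $E$ is trivial and $F$ is an elementary loop. Then the Calabi numbers $\Cal_v$ of the boundary circles add up to zero.
\end{proposition}

\begin{proof}
Normalize $\mu(K)=1$. Take generators of $\pi_1(\Sigma^\circ)$ with the relation $\prod[\alpha_i,\beta_i]\prod\gamma_v=1$, where the $\gamma_v$ go around the boundary circles. Fix $t$, and let $N$ be large.

Almost every $A\in K^N$ has distinct entries. For such $A$ we shall choose, measurably, a path $w_A$ joining $F(A)$ to an unordered configuration on the real axis. Configurations on the axis form a contractible set. So following $A$ along a loop $\gamma$, and closing up with $w_A$ and $w_{\gamma A}$, gives a braid $b(\gamma,A)\in B_N$. This is a cocycle, because $E$ is flat. Put $\psi_\gamma(A)=\psi(b(\gamma,A))$.

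We claim that there are sets $\cE_N\subset K^N$, of measure tending to $1$, on which $|\psi_\gamma|\leq C(t)$ for every generator $\gamma$, with $C(t)$ independent of $N$.

Cut the generators into arcs so short that, along each arc, the image of the fiber stays in the interior of one disc system whose discs contain mass less than $1/4t$ each. At each junction, and at the base point, choose a system covering the image of the fiber and contained in those of all adjacent arcs. For each of these finitely many systems, fix an isotopy of the plane taking its discs to round discs centered on the real axis. A configuration inside the system can be brought to the axis by this isotopy, followed by a motion within the discs. This path is unique up to a braid supported in the system. At the base point it defines $w_A$.

Let $\cE_N$ be the set of those $A$ for which each disc receives at most $N/2t$ points. By the law of large numbers its measure tends to $1$. Inserting the paths just described writes $b(\gamma,A)$ as a product with a number of factors independent of $N$. Each factor is either supported in a disc system, or a cable of one of finitely many fixed braids, which compare a system with a smaller one. For $A\in\cE_N$, the factors of the first kind are small, and so is each elementary crossing of two cables. The claim follows from (a) and (b).

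An elementary loop is a framed pure braid of its discs. So it is a product of full twists, and their inverses, about fixed curves that enclose some of the discs. A twist enclosing mass $m$ has Calabi number $m^2$. Shrink $\cE_N$ so that the proportion of points inside each of these curves is within $1/t$ of the mass it encloses. By (a) and (c), on $\cE_N$ we have
$$\psi_{\gamma_v}=t^2\Cal_v+O(t)\,.$$
Here and below the implied constant is independent of $t$ and $N$.

Apply the cocycle to the relation, and use (a). We obtain
$$\sum_v\psi_{\gamma_v}(A_v)+\sum_i\big(\psi_{\alpha_i}(A_i^1)-\psi_{\alpha_i}(A_i^2)+\psi_{\beta_i}(A_i^3)-\psi_{\beta_i}(A_i^4)\big)=O(t)\,,$$
where each argument is the image of $A$ under a measure preserving bijection. Integrate over the set where all the arguments lie in $\cE_N$. Its measure tends to $1$, so by the claim the integral of the second sum tends to $0$ as $N\to\infty$. Hence $t^2\sum\Cal_v=O(t)$. Now let $t\to\infty$.
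\end{proof}

\begin{proof}[Proof of theorem \ref{thm:two}]
Let $a=[S_\mu]$ and $\alpha\in H^{k-2}(M,\ZZ)$. We must show that $\langle a^*,\alpha\cap a\rangle=0$.

\medskip

\emph{Step 1: a flat bundle over a surface.} By \cite{ALM}, a compact $C^1$ lamination with Cantor transversals has a leafwise triangulation made of finitely many families $\Delta^k\x K_i$. Take the barycentric subdivision of a fine one, so that the vertices have types $0,\dots,k$. By simplicial approximation, $\alpha$ is represented on $S$ by an integer cocycle that is locally constant across the leaves. Its cap product with the fundamental cycle is a $2$-cycle made of triangles whose vertices have three fixed types. Weighted by $\mu$, this cycle represents $\alpha\cap a$.

List the positive and the negative triangles, with multiplicities, by compact totally disconnected sets $K^+$ and $K^-$. Since the boundary vanishes, there are measure preserving homeomorphisms $h_0,h_1,h_2:K^+\to K^-$, where $h_i$ pairs triangles having the same $i$-th edge. Gluing by these gives a flat $K^+$-bundle over a sphere with three punctures; compare \cite{Ga}. The monodromies $h_i^{-1}h_j$ have finite order, because they permute the boundedly many triangles at a vertex.

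So on a suitable finite branched cover $\Sigma$ of the sphere, the bundle extends to a flat bundle $E\to\Sigma$. It comes with a map $f:E\to S$ that sends leaves into leaves and identifies small transversals of $E$ with transversals of $S$. The weighted class $f_*[E_\mu]$ is a positive multiple of $\alpha\cap a$. After a homotopy along the leaves, $f$ is leafwise smooth.

\medskip

\emph{Step 2: a local formula.} The fiber product $E\x_\Sigma E$ is laminated by surfaces, with transversal measure $\mu\x\mu$. Let $e$ be a leafwise smooth section of an oriented plane bundle near its diagonal, vanishing exactly on the diagonal. Put $I(e)=\int e^*\Phi$, for a Thom form $\Phi$ of small support. By Stokes' theorem, $I(e)$ does not depend on $\Phi$, and it is invariant under homotopy through such sections.

The class $a^*$ is represented by the average over the plaques of their Thom forms \cite[section 7]{MP1}. Pulling this form back by $f$ gives
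$$\langle a^*,f_*[E_\mu]\rangle=\pm I(e_0)\,,$$
where $e_0(p,p')$ is the normal vector from the plaque of $f(p')$ to the point $f(p)$.

Call an object on $E$ \emph{coarse} if it is locally independent of the fiber coordinate. Using a coarse partition of unity, approximate $f$ by a coarse smooth map $\bar f:E\to M$. Likewise approximate the normal planes by a coarse oriented plane bundle $\nu\subset\bar f^*TM$. The plaque of $f(p)$ meets the small disc $\exp(\nu_p)$ in one point, $\exp\kappa(p)$. The section $\kappa$ of $\nu$ is locally injective on the fibers of $E$, since $S$ is embedded.

Slide $f(p)$ along its plaque to $\exp\kappa(p)$, and identify $\nu$ with the normal planes by projection. This shows that $e_0$ is homotopic to
$$e(p,p')=\kappa(p)-\kappa(p')\,.$$
It remains to prove that $I(e)=0$.

\medskip

\emph{Step 3: an embedding of the fibers.} A \emph{model} over a subset of $\Sigma$ is a coarse family $g$ of orientation preserving local diffeomorphisms from the planes of $\nu$ to $\CC$, defined near the image of $\kappa$, such that $F=g\circ\kappa$ is injective on the fibers. Models exist near every point: cut the fiber into small clopen pieces and place these apart. Triangulate $\Sigma$ so that each closed triangle carries a model.

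Near a point of an edge, the two adjacent models differ by a family of orientation preserving embeddings of one disc system. Such embeddings form a connected space. Hence, after cutting the edges into short segments, the two models are isotopic through models over each segment.

Replace each segment by a rectangle that projects onto it. Replace each endpoint $v$ of a segment by a disc $D_v$ that projects to $v$. This gives a new surface with a map of degree one to $\Sigma$. We pull back $E$, $\nu$ and $\kappa$, which does not change $I(e)$. The models and the isotopies combine into a model over the complement $\Sigma^\circ$ of the open discs $D_v$. Over $D_v$ the section $\kappa$ is constant, so over $\partial D_v$ the map $F$ is an elementary loop.

\medskip

\emph{Step 4: computation.} Use Thom forms $\Phi_\epsilon$ of radius $\epsilon$, obtained by rescaling a fixed one that is constant over each $D_v$. The discs then contribute nothing to $I(e)$.

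Over $\Sigma^\circ$ the derivative of $g$ trivializes $\nu$, and it takes $e$ to $e_1+O(|e|^2)$, where $e_1=F(p)-F(p')$. Let $\lambda_\epsilon(z)$ be a rescaled radial cut-off on $\CC$, equal to $0$ near the origin and to $1$ for $|z|\geq\epsilon$. Let $\Phi^0_\epsilon=\frac1{2\pi}d(\lambda_\epsilon\,d\arg)$. By Stokes' theorem, replacing $e^*\Phi_\epsilon$ by $e_1^*\Phi^0_\epsilon$ changes the integral by a transgression term over $\partial\Sigma^\circ$.

Along $\partial\Sigma^\circ$ the section $e$ is constant and the derivative of $e_1$ is $O(|e|)$. So the integrand of this term is bounded uniformly in $\epsilon$, and it vanishes unless $|e|=O(\epsilon)$. As $\mu$ has no atoms, the diagonal is null and the term tends to $0$. Using Stokes' theorem again, and dominated convergence, we get
$$I(e)=\lim_{\epsilon\to0}\ \frac1{2\pi}\iint\Big(\int_{\partial\Sigma^\circ}\lambda_\epsilon(e_1)\,d\arg e_1\Big)\,d\mu\,d\mu=\sum_v\Cal_v\,.$$
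This is zero by proposition \ref{prop:calabi}.
\end{proof}

\appendix

\section{Tools from homotopy theory}

\noindent\textbf{(A1) Sheaves} \cite[section 2 and appendix A]{MW}. For a sheaf of sets $\cF$ on smooth manifolds, $|\cF|$ is the realization of the simplicial set of its sections over the extended simplices. Homotopy classes of maps $U\to|\cF|$ correspond to concordance classes in $\cF(U)$, also relative to a closed subset. A map of sheaves induces a weak equivalence if every section of the target has a lift that extends any lift given near a closed subset. The first statement, applied to spheres, also gives $|\prod\cF_i|\simeq\prod|\cF_i|$ for arbitrary products.

\medskip

\noindent\textbf{(A2) Deloopings} \cite{May,Se,CLM,MM}. Let $A$ be an $E_q$-algebra, with $q\geq2$. The functor $B^q$ is homotopy left adjoint to $\Omega^q$ and preserves finite products. The space $B^qA$ is $(q-1)$-connected, and its $\pi_q$ is the group completion of $\pi_0A$. The homology of the identity component of $\Omega^qB^qA$ is the colimit of the homology of the components of $A$ under translations.

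A connected, graded commutative and cocommutative Hopf algebra over $\QQ$ is free on its primitives. For the rational homology above, the primitives in degree $i>0$ are $\pi_{q+i}(B^qA)\ox\QQ$.

If $q\geq3$ and the components of $A$ have no homotopy above degree $1$, then $A$ is functorially an $E_\infty$-algebra \cite[section 5.1.1]{Lu}. In that case $B^qA$ is functorially an infinite loop space.

\medskip

\noindent\textbf{(A3) Diagrams} \cite{DK}. Let $Y'\to Y$ and $X$ be diagrams of simply connected spaces over a small category, with $X$ rational. Consider the problem of extending a map $Y'\to X$ to $Y$, in the homotopy category of diagrams. The obstruction to passing from stage $j-1$ to stage $j$ of the Postnikov tower lies in $\Ext^{j+1}(C_*(Y,Y';\QQ),\pi_jX)$, computed in diagrams of vector spaces. An action of $\sigma$ is included by multiplying the index category by the group $\ZZ$.

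\begin{lemma}\label{lem:derat}
Let $X$ and $Z$ be simply connected, with $Z$ of finite type. Suppose that for each integer $N\geq1$ there is a self-map $[N]$ of $Z$ acting by a positive power of $N$ on each homotopy group. Given $z:M\to Z$ and $\varphi:Z\to X_\QQ$, there is a composite $\lambda$ of maps $[N]$ such that $\varphi\lambda z$ lifts to $X$.
\end{lemma}

\begin{proof}
The map $X\to X_\QQ$ is a tower of principal fibrations with torsion coefficient groups. Since $Z$ has finite type, the obstruction to lifting $\varphi$ through one stage comes from a class in the reduced cohomology of $Z$ with finite coefficients.

The telescope of $[1!],[2!],\dots$ has rational homotopy groups, so it has no reduced homology with finite coefficients. The corresponding homology groups of $Z$ are finite, so each is killed by some composite of these maps. By duality, so is the obstruction. Precompose with this composite, lift, and continue. As $M$ is finite dimensional, finitely many stages suffice.
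\end{proof}

\end{document}
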